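\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\newcommand{\lbfl}{\textsc{Lbfl}}
\newcommand{\cfl}{\textsc{Cfl}}
\newcommand{\ufl}{\textsc{Ufl}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cost}{\operatorname{cost}}

\title{A linear relaxation with constant integrality gap\\
for Lower-Bounded Facility Location}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In metric lower-bounded facility location (\lbfl) a facility may be opened only
if it serves a prescribed minimum number of clients. The problem has
constant-factor approximation algorithms, but its natural LP has an unbounded
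integrality gap. So do the symmetric configuration LPs of complexity below one
and linearly many levels of the Sherali--Adams hierarchy. The corresponding
obstacle for capacitated facility location was removed in 2014 by An, Singh and
Svensson. To our knowledge it has remained in place for \lbfl, even when all
lower bounds are equal.

We give a relaxation with constant integrality gap for \lbfl\ with arbitrary
lower bounds. It adds to the natural LP one family of inequalities, the
\emph{slot inequalities}. They use only the original variables, the family does
not depend on the costs, and the coefficients are values of assignment problems.
A deterministic polynomial-time procedure either rounds a fractional point
within a constant factor, violating no lower bound, or finds a violated slot
inequality. Unlike previous algorithms for the problem, it does not call an
algorithm for capacitated facility location.

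We also show that \lbfl\ is NP-hard to approximate within any factor below
$1+2/e\approx1.736$. As the uncapacitated problem is now known to be approximable
within $1.463\ldots$, lower bounds make facility location strictly harder.
\end{abstract}

\section{Introduction}\label{sec:intro}

An instance of metric \emph{uncapacitated facility location} (\ufl) consists of a
set $F$ of facilities with opening costs $f_i\ge0$, a set $C$ of clients, and a
metric $d$ on $F\cup C$. One opens some facilities and assigns each client to an
open one, paying the opening costs and the assignment distances. Linear
programming describes this problem completely. Guha and Khuller \cite{GK} showed
hardness of approximation below $\alpha_*=1.463\ldots$, the root of
$\alpha=1+2e^{-\alpha}$. Building on \cite{BGH,OAI}, Hajiaghayi, Mahdian and
Mirrokni \cite{HMM} recently showed that the natural LP can be rounded within
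exactly this factor.

Two classical variants restrict the load of an open facility. In
\emph{capacitated facility location} (\cfl) the load is bounded from above. In
\emph{lower-bounded facility location} (\lbfl), introduced in \cite{GMM,KMin},
an open facility $i$ must serve at least $b_i$ clients. The instance is
\emph{uniform} if all $b_i$ are equal. For both variants the natural LP has an
unbounded integrality gap, and the first constant-factor algorithms relied on
local search. For \lbfl\ the known ratios are $448$ \cite{Svi} and $82.6$
\cite{AS} in the uniform case, and $4000$ \cite{Li} in general. Each is obtained
by a chain of reductions that ends in a capacitated problem, and each is proved
by comparison with an optimal integer solution.

Kolliopoulos and Moysoglou \cite{KM13} asked whether stronger relaxations could
account for these guarantees. They ruled out two natural candidates. Their
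\emph{proper} relaxations, a broad class of symmetric configuration LPs, have an
unbounded gap for both problems unless a configuration may be as large as a whole
solution. For \cfl, a linear number of Lov\'asz--Schrijver rounds does not help
either. In \cite{KM15} they proved unbounded gaps for both problems at linearly
many levels of the Sherali--Adams hierarchy.

For \cfl\ the question was among the ten open problems of Williamson and Shmoys
\cite{WS}. An, Singh and Svensson \cite{ASS} answered it with a multicommodity
flow relaxation. We are not aware of an answer for \lbfl, uniform or not. Nor are
we aware of a hardness result for \lbfl\ beyond the one inherited from \ufl.

\subsection{Our results}

We answer the question for \lbfl\ with arbitrary lower bounds. The relaxation,
called (LP-slot), is defined in Section~\ref{sec:slot}.

\begin{theorem}\label{thm:main}
The integrality gap of \textup{(LP-slot)} for metric \lbfl\ with arbitrary lower
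bounds is at most $2449$. Moreover, a deterministic polynomial-time algorithm
outputs a feasible solution together with polynomially many slot inequalities,
such that the cost of the solution is at most $2500$ times the optimum of the
natural LP with these inequalities added.
\end{theorem}

The algorithm thus comes with an explicit small LP that certifies its quality on
the instance at hand. The constants are large and we have made little effort to
reduce them. The content of the theorem is that the gap is bounded. A bound on
the number of open facilities can be added in the obvious way.

\begin{corollary}\label{cor:k}
With the additional constraint $\sum_iy_i\le k$, \textup{(LP-slot)} has constant
integrality gap for \lbfl\ with at most $k$ open facilities, and in particular
for lower-bounded $k$-median.
\end{corollary}

Our second result separates \lbfl\ from \ufl. Its proof is short. It observes
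that in the coverage reduction of \cite{GK,JMS} a lower bound can play the role
of the cardinality constraint of $k$-median.

\begin{theorem}\label{thm:hard}
For every $\epsilon>0$ it is NP-hard to approximate uniform \lbfl\ within
$1+2/e-\epsilon$, even if all opening costs are zero.
\end{theorem}

Theorem~\ref{thm:main} is proved as follows. A fractional solution suggests a
set of well-separated \emph{anchors}, each with a default facility. The defaults
may require more clients than can be brought to them cheaply. An anchor can lower
its requirement by paying for another facility or by closing. We replace these
all-or-nothing decisions by prices per missing client. The price of a decision is
its cost per client plus a \emph{radius}: the distance within which the
fractional solution takes equally expensive decisions with constant total weight.
With such prices, an optimal solution of the resulting assignment problem is easy
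to round. The main step is to show that this assignment problem is cheap whenever
one slot inequality, read off from its optimal solution, is satisfied.

\subsection{Other related work}

The best published ratio for \cfl\ that we know of is $5$, by local search
\cite{BGG}. Kao \cite{Kao} lowered the bound on the gap of the relaxation of
\cite{ASS} to $9.0927$.

Several ingredients of our proof come from earlier work. Anchors are chosen by
the filtering of \cite{CGTS}. Passing leftover clients along a nearest-neighbor
forest is due to Svitkina \cite{Svi}. Viewing the facilities near a location as a
menu of requirements, grouped by powers of two in cost, is due to Li \cite{Li}.
Slot inequalities are of the type that Nemhauser and Wolsey \cite{NW} derived
from submodularity, applied here to an auxiliary assignment problem. The
``round-or-cut'' use of the ellipsoid method goes back to \cite{CFLP}. The idea
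of cutting relative to a partial assignment is central to \cite{ASS}. Cuts
obtained from local instances with penalties appear in the work of Dai and Li
\cite{DL} on capacitated $k$-median. One could also try to pull the relaxation of
\cite{ASS} back through the reductions of \cite{Li}. We do not take that route.
The prices, and the analysis in Section~\ref{sec:bound}, take the place of both
the flow relaxation and its rounding.

\bigskip
Section~\ref{sec:prel} fixes notation and Section~\ref{sec:slot} defines the
relaxation. Theorem~\ref{thm:main} and Corollary~\ref{cor:k} are proved in
Section~\ref{sec:main}, and Theorem~\ref{thm:hard} in Section~\ref{sec:hard}.
Section~\ref{sec:disc} lists what remains open.

\section{Preliminaries}\label{sec:prel}

Costs and distances are rational, and distinct points may be at distance zero.
The lower bounds are integers with $0\le b_i\le|C|$, since a facility with a
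larger bound can never be opened. The natural relaxation (LP-classic) minimizes
$f(y)+d(x)$, where $f(y)=\sum_if_iy_i$ and $d(x)=\sum_{i,j}d(i,j)x_{ij}$,
subject to
\begin{align}
\sum_{i\in F}x_{ij}&=1 &&\forall j\in C,\label{eq:assign}\\
0\le x_{ij}&\le y_i\le1 &&\forall i\in F,\ j\in C,\label{eq:open}\\
\sum_{j\in C}x_{ij}&\ge b_iy_i &&\forall i\in F.\label{eq:lb}
\end{align}
Once the open facilities are fixed, the best assignment is a minimum-cost flow
with integer bounds. It therefore suffices to find an integral set of facilities
and a \emph{fractional} assignment that meets their lower bounds.

We use the following assignment problem. Let $N$ be a finite set of
\emph{slots}. Each slot $r$ has a price $p_r\ge0$ and a weight $a_{rj}\ge0$ for
every client $j$. For $X\subseteq N$, let $\mu(X)$ be the least cost of matching
some slots of $X$ to distinct clients, where a matched pair $(r,j)$ costs
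$a_{rj}$ and an unmatched slot $r\in X$ costs $p_r$. The function $\mu$ is
nondecreasing. By duality for bipartite matching,
\begin{equation}\label{eq:dual}
\mu(X)=\max\Bigl\{\sum_{r\in X}\alpha_r-\sum_{j\in C}\lambda_j\ :\
\alpha_r\le p_r,\ \ \alpha_r-\lambda_j\le a_{rj},\ \ \lambda_j\ge0\Bigr\}.
\end{equation}
It is classical that $\mu$ is supermodular \cite{Sha}; the Appendix recalls the
proof. Hence, for disjoint $Y_1,\dots,Y_k\subseteq N$,
\begin{equation}\label{eq:subadd}
\mu(N)-\mu\Bigl(N\setminus\bigcup_hY_h\Bigr)\le
\sum_h\bigl(\mu(N)-\mu(N\setminus Y_h)\bigr).
\end{equation}

\section{Slot inequalities}\label{sec:slot}

\begin{definition}[Slot system]
A \emph{slot system} consists of a set $R\subseteq C$ of \emph{anchors}, pairwise
disjoint sets $F_v\subseteq F$ and integers $0\le s_v\le|C|$ for $v\in R$, and
nonnegative prices and weights for the slots
\[
N=\{(v,h): v\in R,\ 1\le h\le s_v\}.
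\]
For $v\in R$, $j\in C$ and an integer $b\ge0$, put
\[
A_{vj}=\max_h a_{(v,h)j},\qquad
G_v(b)=\mu(N)-\mu\bigl(N\setminus\{(v,h):h>b\}\bigr),
\]
with $A_{vj}=0$ if $s_v=0$.
\end{definition}

Think of slot $(v,h)$ as the $h$th client that the facility serving $v$ is
obliged to have. Then $G_v(b)$ is what the assignment problem saves if that
facility needs only $b$ clients.

\begin{definition}[The relaxation]
The \emph{slot inequality} of a slot system is
\begin{equation}\label{eq:slot}
\sum_{v\in R}\sum_{i\in F_v}\sum_{j\in C}A_{vj}x_{ij}
+\sum_{v\in R}\Bigl[\sum_{i\in F_v}G_v(b_i)\,x_{iv}
+G_v(0)\Bigl(1-\sum_{i\in F_v}x_{iv}\Bigr)\Bigr]\ \ge\ \mu(N).
\end{equation}
The relaxation (LP-slot) is (LP-classic) together with all slot inequalities.
\end{definition}

The feasible region does not depend on $f$ or $d$. It is a polytope: for fixed
$R$, $(F_v)$ and $(s_v)$, the coefficients of \eqref{eq:slot} are linear in
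$(p,a)$ on each of finitely many polyhedral cones, so the extreme rays of these
cones give all the inequalities that are needed.

\begin{lemma}\label{lem:valid}
Every integer solution satisfies every slot inequality.
\end{lemma}
\begin{proof}
For $v\in R$ let $h_v=b_i$ if client $v$ is served by a facility $i\in F_v$, and
let $h_v=0$ otherwise. Put $X=\{(v,h)\in N:h\le h_v\}$. The second sum in
\eqref{eq:slot} equals $\sum_vG_v(h_v)$, which is at least $\mu(N)-\mu(X)$ by
\eqref{eq:subadd}.

If $v$ is served by $i\in F_v$, then $i$ has at least $b_i$ clients, and we match
the slots of $v$ in $X$ to distinct clients of $i$. Because the sets $F_v$ are
disjoint, no client is used twice. All of $X$ is matched, at a cost no larger
than the first sum in \eqref{eq:slot}. So that sum is at least $\mu(X)$.
\end{proof}

\begin{example}
Take two locations at distance $1$. Each has $B-1$ clients and one facility with
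opening cost $0$ and lower bound $B\ge2$. Only one facility can open, so the
optimum is $B-1$. In (LP-classic) one may open both to the extent $1-1/B$ and
send a $1/B$ fraction of every client to the other side, at a cost below $2$.

Choose one client $v$, $v'$ at each location as anchors, with their local
facilities $i$, $i'$ as groups. Give each anchor $B$ slots of price $1$ and
weight $0$. There are $2B$ slots and $2B-2$ clients, so $\mu(N)=2$,
$G_v(B)=0$ and $G_v(0)=2$, and likewise for $v'$. Inequality \eqref{eq:slot}
becomes $x_{iv}+x_{i'v'}\le1$. Summing over $B-1$ disjoint pairs of clients
shows that (LP-slot) has value $B-1$.
\end{example}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Most of this section is devoted to the following statement.

\begin{theorem}\label{thm:round}
Given a feasible point $(x,y)$ of \textup{(LP-classic)}, one can find in
polynomial time either a slot inequality that $(x,y)$ violates, or a feasible
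solution of cost at most $102f(y)+2449\,d(x)$. The encoding length of the
inequality is bounded by a polynomial in the size of the instance alone.
\end{theorem}

Fix $(x,y)$. Sections~\ref{sec:anchors} and~\ref{sec:assemble} reduce the task to
choosing one option per anchor. Section~\ref{sec:system} constructs a slot system
and tests its inequality. If the inequality holds, Section~\ref{sec:bound} bounds
$\mu(N)$ and Section~\ref{sec:choose} chooses the options.

\subsection{Anchors and their options}\label{sec:anchors}

Let $\bar d_j=\sum_id(i,j)x_{ij}$. Scan the clients in nondecreasing order of
$\bar d_j$, and add $j$ to $R$ if every anchor chosen so far is at distance more
than $8\bar d_j$ from $j$. Then
\begin{itemize}
\item $d(u,v)>8\max\{\bar d_u,\bar d_v\}$ for distinct $u,v\in R$;
\item each client $j$ has an anchor $\pi(j)$ with $\bar d_{\pi(j)}\le\bar d_j$
and $d(j,\pi(j))\le8\bar d_j$.
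\end{itemize}
Partition the facilities into cells $V_v$, $v\in R$, according to a nearest
anchor. Put
\[
\hat x_{vj}=\sum_{i\in V_v}x_{ij},\qquad n_v=\sum_j\hat x_{vj},\qquad
T=\sum_{v,j}d(v,j)\,\hat x_{vj}.
\]
Thus $\hat x$ moves all clients fractionally to the anchors at cost $T$, and
anchor $v$ receives the amount $n_v$.

\begin{lemma}\label{lem:filter}
$T\le10\,d(x)$ and $\sum_vn_v\bar d_v\le\frac94\,d(x)$.
\end{lemma}
\begin{proof}
Let $i\in V_v$ and $j\in C$. Then
$d(i,v)\le d(i,\pi(j))\le d(i,j)+8\bar d_j$, so
$d(v,j)\le2d(i,j)+8\bar d_j$. If $\pi(j)=v$, then $\bar d_v\le\bar d_j$.
Otherwise
\[
8\bar d_v<d(v,\pi(j))\le2d(i,\pi(j))\le2d(i,j)+16\bar d_j.
\]
In both cases $\bar d_v\le d(i,j)/4+2\bar d_j$. Multiply the bounds on $d(v,j)$
and $\bar d_v$ by $x_{ij}$ and sum over $i$ and $j$.
\end{proof}

If $R=\{v\}$, assign all clients to a facility minimizing $f_i+|C|\,d(i,v)$. This
is feasible. Averaging with the weights $x_{iv}$ shows that it costs at most
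$T+f(y)+n_v\bar d_v$, and we are done. From now on $|R|\ge2$.

Let $\ell_v>8\bar d_v$ be the distance from $v$ to the nearest other anchor, and
let
\[
F_v=\{i\in F:d(i,v)<\ell_v/2\}\subseteq V_v,\qquad
z_v=1-\sum_{i\in F_v}x_{iv}.
\]
By Markov's inequality $z_v\le2\bar d_v/\ell_v<1/4$. In particular $n_v>3/4$. By
\eqref{eq:open} and \eqref{eq:lb},
\[
n_v\ge\sum_{i\in F_v}b_iy_i\ge\sum_{i\in F_v}b_ix_{iv}.
\]
So the facilities of $F_v$ with $b_i>\frac32n_v$ have total weight $x_{iv}$ at
most $2/3$, and the remaining facilities of $F_v$ have total weight at least
$3/4-2/3=1/12$. Among the latter, let the \emph{default facility} $i_v$ minimize
$f_i+n_vd(i,v)$. Write $m_v=b_{i_v}$, so that $m_v\le\frac32n_v$.

The \emph{options} of $v$ are the facilities of $F_v$ and a symbol $\bot$, which
stands for opening nothing. An option $\omega$ has a requirement $b(\omega)$ and
a charge $\gamma_v(\omega)$:
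\[
b(i)=b_i,\quad \gamma_v(i)=f_i+n_vd(i,v);\qquad\qquad
b(\bot)=0,\quad \gamma_v(\bot)=\tfrac32m_v\ell_v.
\]
Let $\Omega_v$ be the random option that equals $i\in F_v$ with probability
$x_{iv}$ and $\bot$ with probability $z_v$. This is only notation for averages;
nothing is sampled. Put $\Gamma=\sum_v\E\,\gamma_v(\Omega_v)$.

\begin{lemma}\label{lem:charges}
$\sum_v\gamma_v(i_v)\le12f(y)+27\,d(x)$ and $\Gamma\le f(y)+\frac{81}8\,d(x)$.
\end{lemma}
\begin{proof}
The sets $F_v$ are disjoint, so $\sum_v\sum_{i\in F_v}f_ix_{iv}\le f(y)$. By the
choice of $i_v$,
\[
\gamma_v(i_v)\le12\Bigl(\sum_{i\in F_v}f_ix_{iv}+n_v\bar d_v\Bigr).
\]
Also $z_v\ell_v\le2\sum_{i\notin F_v}d(i,v)x_{iv}$ and
$\gamma_v(\bot)\le\frac94n_v\ell_v$, so
\[
\E\,\gamma_v(\Omega_v)\le\sum_{i\in F_v}f_ix_{iv}+\tfrac92n_v\bar d_v.
\]
Sum over $v$ and apply Lemma~\ref{lem:filter}.
\end{proof}

\subsection{From options to a feasible solution}\label{sec:assemble}

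A \emph{plan} consists of an option $\omega_v$ for every anchor and numbers
$q_{vj}\ge0$ such that $\sum_vq_{vj}\le1$ for every client and
$\sum_jq_{vj}\ge b(\omega_v)$ for every anchor. A plan has to meet the
requirements, but it may leave clients unassigned. Its \emph{transport} and its
\emph{charge} are
\[
M=\sum_{v,j}d(v,j)\,q_{vj},\qquad
H=\sum_{v:\,\omega_v\ne i_v}\gamma_v(\omega_v).
\]

\begin{lemma}\label{lem:assemble}
A plan can be turned in polynomial time into a feasible solution of cost at most
$7T+6M+H+\sum_v\gamma_v(i_v)$.
\end{lemma}
\begin{proof}
Call $v$ \emph{closed} if $\omega_v=\bot$ and \emph{open} otherwise. We may
assume that $q_{vj}=0$ for closed $v$. We treat the clients as divisible and move
them in four steps.

\emph{Step 1.} Move the clients to the anchors according to $\hat x$, at cost
$T$.

\emph{Step 2.} For all $u,v\in R$, move the amount $\sum_j\hat x_{uj}q_{vj}$ from
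$u$ to $v$. At most $n_u$ leaves $u$. The amount that arrives at $v$, counting
the term $u=v$, is $\sum_jq_{vj}\ge b(\omega_v)$. Since
$d(u,v)\le d(u,j)+d(j,v)$, this step costs at most $T+M$. From now on nothing is
taken from an open anchor.

\emph{Step 3.} We empty or reopen the closed anchors. Let every anchor point to a
nearest other anchor, with ties broken by a fixed order on unordered pairs. Each
component of this graph is a tree directed toward a \emph{root pair} of anchors
that point to each other. Process the closed anchors outside the root pairs from
the leaves up. If $v$ currently holds at least $m_v$, reopen it with its default
facility. Otherwise move all it holds to the anchor it points to, at cost at most
$m_v\ell_v$.

Now let $\{v,v'\}$ be a root pair with $m_v\le m_{v'}$. If $v'$ is closed, treat
it in the same way. Then treat $v$ in the same way if it is closed, with one
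exception: $v$ holds less than $m_v$ and $v'$ is still closed. In that case
everything that $v$ and $v'$ did not send away in Step 2 is at $v$. So in Step 2
they sent to open anchors an amount larger than
\[
n_v+n_{v'}-m_v\ \ge\ \tfrac23(m_v+m_{v'})-m_v\ \ge\ m_v/3.
\]
Let $\Delta$ be the length of the shortest of these moves. Send all that $v$
holds to the destination of that move. This costs at most $m_v(\ell_v+\Delta)$,
and $m_v\Delta$ is at most three times the cost of the moves out of $\{v,v'\}$ in
Step 2.

Together, Steps 2 and 3 cost at most
$4(T+M)+\sum_{v:\,\omega_v=\bot}m_v\ell_v$.

\emph{Step 4.} At each open or reopened anchor $v$, open the chosen facility
$i\in F_v$ and give it all that $v$ holds. These facilities are distinct and meet
their lower bounds. An amount of at most $n_v$ has stayed at $v$ since Step 1.
Its last move and the opening of $i$ cost at most $\gamma_v(i)$. Everything else
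reached $v$ by a move of length at least $\ell_v>2d(i,v)$. So the remaining cost
of Step 4 is at most half the cost of Steps 2 and 3.

The total is at most
\[
T+6(T+M)+\sum_{v:\,\omega_v=\bot}\tfrac32m_v\ell_v
+\sum_{v:\,\omega_v\notin\{\bot,i_v\}}\gamma_v(\omega_v)+\sum_v\gamma_v(i_v),
\]
which is the claimed bound.
\end{proof}

\subsection{Construction of the slot system}\label{sec:system}

For $\kappa\ge0$ let
\[
\beta_v(\kappa)=\min\bigl(\{m_v\}\cup
\{b(\omega):\omega\text{ an option of }v,\ \gamma_v(\omega)\le\kappa\}\bigr).
\]
This is the smallest requirement that $v$ can obtain while adding at most
$\kappa$ to $H$. It is nonincreasing in $\kappa$, equal to $\beta_v(0)$ for small
$\kappa$, and zero for large $\kappa$.

We use the anchors $R$, the sets $F_v$, and $s_v=\beta_v(0)$. A \emph{level} is a
number $\kappa=2^k$ with $k\in\mathbb Z$. The \emph{block} $t=(v,\kappa)$ is the
set of slots $(v,h)$ with $\beta_v(\kappa)<h\le\beta_v(\kappa/2)$. Its size is
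denoted by $\sigma_t$, and we consider only nonempty blocks. They partition $N$.

Say that an option $\omega$ of $v$ \emph{waives} the slots $(v,h)$ with
$h>b(\omega)$. By the definition of $\beta_v$,
\begin{equation}\label{eq:waive}
\text{if $\omega$ waives a slot of block $(v,\kappa)$, then }
\gamma_v(\omega)>\kappa/2.
\end{equation}
Let $Z_v(\kappa)=\Pr[\gamma_v(\Omega_v)>\kappa/2]$, which is nonincreasing in
$\kappa$. The levels below $2\gamma$ sum to at most $4\gamma$, so
\begin{equation}\label{eq:levels}
\sum_{v\in R}\ \sum_{\text{levels }\kappa}\kappa\,Z_v(\kappa)\le4\Gamma.
\end{equation}

\paragraph{Radii and prices.}
Let $\delta=1/18$ and $\Lambda=1+68\bigl(\sum_if_i+|C|\max d\bigr)$. The
\emph{radius} $\rho_t$ of a block $t=(v,\kappa)$ is the least $\rho\ge0$ with
\[
\sum_{u\in R:\ d(u,v)\le\rho}Z_u(\kappa)\ge\delta.
\]
If there is no such $\rho$, set $\rho_t=\Lambda$. In both cases
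\begin{equation}\label{eq:sparse}
\sum_{u\in R:\ d(u,v)<\rho_t}Z_u(\kappa)<\delta.
\end{equation}
Every slot of $t$ gets the price
\[
p_t=\frac{\kappa}{24\,\sigma_t}+\rho_t.
\]

\paragraph{Weights.}
First solve the assignment problem on $N$ with these prices and with the weight
$d(v,j)$ for a slot of $v$ and a client $j$. Let $\mathcal M$ be an optimal
matching. For a slot $r$ of $v$, set
\[
a_{rj}=\begin{cases}d(v,j)&\text{if }(r,j)\in\mathcal M,\\
4\,d(v,j)&\text{otherwise.}\end{cases}
\]
This completes the slot system, and $\mu$ and $G_v$ refer to it from now on. We
have raised only weights outside $\mathcal M$, so $\mathcal M$ is still optimal.
Write $\cost(r)$ for what slot $r$ pays in $\mathcal M$, either its distance or
its price. Then
\[
\mu^*:=\mu(N)=\sum_{r\in N}\cost(r).
\]

If $(x,y)$ violates the inequality of this slot system, we return the inequality.
Its encoding length does not depend on that of $(x,y)$. Indeed, each radius is a
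distance or $\Lambda$, and $\sigma_t\le|C|$. The level of a nonempty block is
within a factor $2$ of a positive charge, and since $3/4<n_v\le|C|$ its exponent
is polynomially bounded.

Assume from now on that the inequality holds. As $A_{vj}\le4d(v,j)$ and
$F_v\subseteq V_v$, it gives
\begin{equation}\label{eq:cut}
\mu^*\le4T+\sum_{v\in R}\E\,G_v(b(\Omega_v)).
\end{equation}

\subsection{The assignment problem is cheap}\label{sec:bound}

Let $(\alpha,\lambda)$ be an optimal solution of \eqref{eq:dual} for the first
assignment problem, the one with weights $d(v,j)$. Its value is $\mu^*$. Define a
nonnegative $1$-Lipschitz function on $C$ by
\[
\varphi(u)=\min_{j\in C}\bigl(\lambda_j+d(u,j)\bigr).
\]
By optimality, $\alpha_r=\min\{p_r,\varphi(v)\}$ for each slot $r$ of $v$.
Complementary slackness gives three more facts.
\begin{itemize}
\item[(i)] If a slot $r$ of $v$ is unmatched, then $\alpha_r=p_r\le\varphi(v)$.
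\item[(ii)] If a slot $r$ of $v$ is matched to $j$, then
$\varphi(j)+d(v,j)=\varphi(v)\le p_r$.
\item[(iii)] If client $j$ is unmatched, then $\varphi(j)=0$.
\end{itemize}
For (ii), note that $\lambda_j+d(v,j)=\alpha_r\le\varphi(v)\le\varphi(j)+d(v,j)$
and $\varphi(j)\le\lambda_j$, so equality holds throughout. For (iii), note that
$0\le\varphi(j)\le\lambda_j=0$.

We bound $G_v$ in two ways. The second bound is the reason for the factor $4$ in
the weights. It says that waiving all the slots of $v$ saves no more than a
constant times the cost of the slots near $v$, however long the alternating paths
of $\mathcal M$ may be. Let
\[
K_v=\{u\in R:4\,d(u,v)<\varphi(u)\},
\]
and let $\cost(K_v)$ be the total cost of the slots of the anchors in $K_v$.

\begin{lemma}\label{lem:gain}
For every anchor $v$ and every $b\ge0$:
\begin{itemize}
\item[\textup{(a)}] $G_v(b)\le\sum_{b<h\le s_v}\alpha_{(v,h)}$;
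\item[\textup{(b)}] $G_v(b)\le5\cost(K_v)$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The pair $(\alpha,\lambda)$ remains feasible in \eqref{eq:dual} when the
weights are raised. Restrict it to the slots that are not waived.

(b) Since $\mu$ is nondecreasing, it suffices to treat $b=0$. Put
$\psi(u)=\min\{\varphi(u),4d(u,v)\}$. This function is nonnegative and
$4$-Lipschitz, and $\psi(v)=0$. Let $\lambda'_j=\psi(j)$. For a slot $r$ of an
anchor $u$, let
\[
\alpha'_r=\begin{cases}
\min\{p_r,\ \psi(u)\}&\text{if $r$ is unmatched,}\\
\min\{\psi(u),\ \psi(j)+d(u,j)\}&\text{if }(r,j)\in\mathcal M.
\end{cases}
\]
We check that $(\alpha',\lambda')$ is feasible in \eqref{eq:dual}. We have
$\alpha'_r\le p_r$, by (ii) if $r$ is matched. For $(r,j)\notin\mathcal M$,
\[
\alpha'_r-\lambda'_j\le\psi(u)-\psi(j)\le4d(u,j)=a_{rj}.
\]
For $(r,j)\in\mathcal M$ the constraint holds by the definition of $\alpha'_r$.

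The slots of $v$ have $\alpha'_r=0$, so deleting them does not change the value
of this dual solution. That value is therefore at most $\mu^*-G_v(0)$. By (iii)
it is a sum of one term per slot: $\alpha'_r$ for an unmatched slot, and
$\alpha'_r-\psi(j)$ for a slot matched to $j$. Let $r$ be a slot of $u$.

If $u\notin K_v$, then $\psi(u)=\varphi(u)$. An unmatched slot contributes $p_r$,
by (i). For a matched slot, (ii) gives
$\psi(u)=\varphi(j)+d(u,j)\ge\psi(j)+d(u,j)$, so it contributes $d(u,j)$. In both
cases the term equals $\cost(r)$.

If $u\in K_v$, an unmatched slot contributes at least $0$ and a matched one at
least $-4d(u,j)$. In both cases the term is at least $\cost(r)-5\cost(r)$.

Hence $\mu^*-G_v(0)\ge\mu^*-5\cost(K_v)$.
\end{proof}

\begin{lemma}\label{lem:mu}
$\mu^*\le6T+\frac34\Gamma$.
\end{lemma}
\begin{proof}
All slots of a block $t=(v,\kappa)$ have the same dual value
$\alpha_t=\min\{p_t,\varphi(v)\}$. We distinguish three types of blocks.

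\emph{Type 1: $\alpha_t\le\kappa/(8\sigma_t)$.} The dual values of the block sum
to at most $\kappa/8$.

\emph{Type 2: $\alpha_t>\kappa/(8\sigma_t)$ and $p_t<\varphi(v)$.} By (ii) all
slots of $t$ are unmatched, so $\alpha_r=\cost(r)$ for each of them. Since
$p_t>\kappa/(24\sigma_t)$, the radius is positive, and \eqref{eq:sparse} gives
$Z_v(\kappa)<\delta$.

\emph{Type 3: $\alpha_t>\kappa/(8\sigma_t)$ and $\varphi(v)\le p_t$.} Here
$\alpha_t=\varphi(v)$, so $\varphi(v)\le p_t<\varphi(v)/3+\rho_t$. Thus
\begin{equation}\label{eq:type3}
\rho_t>\tfrac23\varphi(v).
\end{equation}

Let $R_3$ be the set of anchors that have a block of type 3. For $v\in R_3$ let
$\kappa_v$ be the lowest level of such a block. We bound $G_v(b(\Omega_v))$ by
Lemma~\ref{lem:gain}(b) when $v\in R_3$ and $\gamma_v(\Omega_v)>\kappa_v/2$, and
by Lemma~\ref{lem:gain}(a) otherwise. By \eqref{eq:waive}, in the latter case no
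slot in a block of type 3 is waived. Again by \eqref{eq:waive}, a slot of block
$(v,\kappa)$ is waived with probability at most $Z_v(\kappa)$. Therefore
\begin{equation}\label{eq:three}
\sum_v\E\,G_v(b(\Omega_v))\le
\sum_{(v,\kappa)\text{ of type 1}}\frac\kappa8\,Z_v(\kappa)
+\delta\mu^*+5\sum_{v\in R_3}Z_v(\kappa_v)\cost(K_v).
\end{equation}
The first sum on the right is at most $\Gamma/2$ by \eqref{eq:levels}.

For the last sum, fix an anchor $u$ and let $Q=\{v\in R_3:u\in K_v\}$. We claim
that
\begin{equation}\label{eq:overlap}
\sum_{v'\in Q}Z_{v'}(\kappa_{v'})<\delta.
\end{equation}
Assume $Q\ne\emptyset$, choose $v\in Q$ with the smallest $\kappa_v$, and let
$t=(v,\kappa_v)$. From
$\varphi(u)\le\varphi(v)+d(u,v)<\varphi(v)+\varphi(u)/4$ we get
$\varphi(u)<\frac43\varphi(v)$. By \eqref{eq:type3}, every $v'\in Q$ satisfies
\[
d(v,v')\le d(v,u)+d(u,v')<\tfrac12\varphi(u)<\tfrac23\varphi(v)<\rho_t.
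\]
Also $Z_{v'}(\kappa_{v'})\le Z_{v'}(\kappa_v)$. So \eqref{eq:overlap} follows
from \eqref{eq:sparse}.

By \eqref{eq:overlap}, the cost of each slot appears in the last sum of
\eqref{eq:three} with a total coefficient below $\delta$. That sum is thus at
most $\delta\mu^*$. Now \eqref{eq:cut} yields
\[
\mu^*\le4T+\Gamma/2+6\delta\mu^*=4T+\Gamma/2+\mu^*/3.\qedhere
\]
\end{proof}

\subsection{Construction of a plan}\label{sec:choose}

\begin{lemma}\label{lem:plan}
One can find in polynomial time a plan with $H+6M\le24\mu^*+72\Gamma$.
\end{lemma}
\begin{proof}
Let $\eta_t\in[0,1]$ be the fraction of the slots of block $t$ that $\mathcal M$
leaves unmatched, and let $v_t$ be the anchor of $t$. Lemmas~\ref{lem:filter},
\ref{lem:charges} and~\ref{lem:mu} give $\mu^*\le f(y)+68\,d(x)<\Lambda$. So a
block with $\eta_t>0$ has $\rho_t<\Lambda$. If its level is $\kappa$, then its
\emph{ball} $\{u\in R:d(u,v_t)\le\rho_t\}$ has total weight $Z_u(\kappa)$ at
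least $\delta$.

\emph{Pools.} For each level $\kappa$ separately, scan the blocks of that level
with $\eta_t>0$ in nondecreasing order of radius. If the ball of $t$ is disjoint
from the balls of the founders of all earlier pools of this level, then $t$
founds a new pool with \emph{center} $v_t$. Otherwise $t$ joins a pool whose
founder's ball meets its own. Let $e_t$ be the distance from $v_t$ to the center
of its pool. Then $e_t\le2\rho_t$. The balls of the founders are disjoint, so
level $\kappa$ has at most $\sum_vZ_v(\kappa)/\delta$ pools. Writing $\kappa(P)$
for the level of pool $P$, we get from \eqref{eq:levels} that
\begin{equation}\label{eq:pools}
\sum_P\kappa(P)\le4\Gamma/\delta=72\Gamma.
\end{equation}

\emph{Concentrating the unmatched slots.} For a pool $P$ of level $\kappa$, let
$\eta'$ be an optimal vertex of
\[
\min\Bigl\{\sum_{t\in P}(\kappa+6\sigma_te_t)\,\eta'_t\ :\
\sum_{t\in P}\sigma_t\eta'_t=\sum_{t\in P}\sigma_t\eta_t,\ \
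0\le\eta'_t\le1\Bigr\}.
\]
At most one coordinate of $\eta'$ is fractional. Put $\eta'_t=0$ for blocks in no
pool, and call a block \emph{bought} if $\eta'_t>0$.

Move every matched client to the anchor of its slot. Block $t$ then holds the
amount $(1-\eta_t)\sigma_t$. Within each pool, redistribute these amounts through
the center so that $t$ holds $(1-\eta'_t)\sigma_t$. The totals agree, and the
redistribution in $P$ costs at most
$D_P=\sum_{t\in P}(\eta_t+\eta'_t)\sigma_te_t$. Since $\eta$ is feasible for the
program above,
\begin{align}
\kappa\,|\{t\in P\text{ bought}\}|+6D_P
&\le\kappa+\sum_{t\in P}(\kappa+6\sigma_te_t)\eta'_t
+\sum_{t\in P}6\sigma_te_t\eta_t\notag\\
&\le\kappa+\sum_{t\in P}(\kappa+24\sigma_t\rho_t)\eta_t
\ =\ \kappa+24\sum_{t\in P}\eta_t\sigma_tp_t.\label{eq:pool}
\end{align}

\emph{The plan.} Let $q_{vj}$ be the fraction of client $j$ that ends up in
blocks of $v$. Let $\kappa^+_v$ be the highest level of a bought block of $v$, or
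$0$ if there is none. Let $\omega_v$ attain the minimum that defines
$\beta_v(\kappa_v^+)$. So either $\omega_v=i_v$ or
$\gamma_v(\omega_v)\le\kappa^+_v$. The blocks of $v$ at levels above $\kappa^+_v$
have total size $\beta_v(\kappa^+_v)=b(\omega_v)$. None of them is bought, so
each holds its full size. Hence $\sum_jq_{vj}\ge b(\omega_v)$, and we have a
plan.

Its charge $H$ is at most the sum of the levels of the bought blocks. By the
triangle inequality, its transport $M$ is at most the cost of the matched slots
plus $\sum_PD_P$. Finally, $\sum_t\eta_t\sigma_tp_t$ is the cost of the unmatched
slots. Summing \eqref{eq:pool} over the pools and using \eqref{eq:pools} proves
the lemma.
\end{proof}

\subsection{Completing the proofs}

\begin{proof}[Proof of Theorem \ref{thm:round}]
If the inequality of Section~\ref{sec:system} is violated, we return it.
Otherwise Lemmas~\ref{lem:mu} and~\ref{lem:plan} give a plan with
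$H+6M\le144T+90\Gamma$. Lemma~\ref{lem:assemble} turns it into a solution of cost
at most $151T+90\Gamma+\sum_v\gamma_v(i_v)$. By Lemmas~\ref{lem:filter}
and~\ref{lem:charges} this is at most
\[
(90+12)f(y)+\bigl(1510+90\cdot\tfrac{81}8+27\bigr)d(x)
\le102f(y)+2449\,d(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
An optimal point of (LP-slot) violates no slot inequality, so
Theorem~\ref{thm:round} rounds it. This bounds the integrality gap.

For the algorithm, fix a threshold $\theta$. Run the ellipsoid method \cite{GLS}
on (LP-classic) with the constraint $f(y)+d(x)\le\theta$. Whenever the current
point satisfies these constraints, call the procedure of Theorem~\ref{thm:round}
as the separation oracle. The returned inequalities have polynomially bounded
length, so after polynomially many steps one of two things happens. Either a call
yields a solution of cost at most $2449\,\theta$, or the inequalities returned so
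far prove that the strengthened LP has optimum greater than $\theta$. By
Lemma~\ref{lem:valid} the second outcome is impossible once $\theta$ is at least
the integer optimum.

Let $\tau$ be the smallest positive opening cost or distance; if there is none,
the instance is trivial. Try $\theta=1.02^k\tau/2500$ for $k=0,1,2,\dots$ until a
solution is found, which takes polynomially many trials. If this happens at
$k=0$, the solution costs less than $\tau$, hence $0$. Otherwise output it
together with the inequalities from the preceding threshold. The ratio is at most
$1.02\cdot2449<2500$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:k}]
Round a feasible point $(x,y)$ by Theorem~\ref{thm:round}. Let $S$ be the set of
open facilities and $D$ the assignment cost. Consider the $k$-median instance on
$S$ in which every client is placed at its facility. Move the values $y_i$ and
$x_{ij}$ of each $i\in F$ to a nearest point of $S$, truncating the opening
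values at $1$. The result is a fractional $k$-median solution of cost at most
$2(D+d(x))$. By \cite{CGTS} it can be rounded, at a constant-factor loss, to a
set of at most $k$ points of $S$. Let each of these keep its own clients, and
send every other client to the nearest of them. No remaining facility loses a
client, so the lower bounds hold, and the total cost is $O(f(y)+d(x))$.
\end{proof}

\section{Proof of Theorem \ref{thm:hard}}\label{sec:hard}

We use the hardness of maximum coverage in the form given by Feige's reduction
\cite{Fei}. For every $\epsilon>0$, given a universe of $kB$ elements and a family
of subsets of size $B$, it is NP-hard to distinguish the following cases:
\begin{itemize}
\item[(Yes)] some $k$ of the sets partition the universe;
\item[(No)] any $k$ of the sets leave at least a $1/e-\epsilon$ fraction of the
elements uncovered.
\end{itemize}
Create a client for each element. For each set create a facility with opening
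cost $0$ and lower bound $B$. A client is at distance $1$ from the facilities of
the sets that contain it and at distance $3$ from all other facilities. Any two
clients, and any two facilities, are at distance $2$. These distances form a
metric.

In the Yes case, the partition is a feasible solution of cost $kB$. In the No
case, a feasible solution opens at most $k$ facilities, because each takes at
least $B$ of the $kB$ clients. So at least a $1/e-\epsilon$ fraction of the
clients pay $3$, and the cost is at least $(1+2/e-2\epsilon)kB$. Replacing
$\epsilon$ by $\epsilon/3$ proves the theorem. \qed

\section{Discussion}\label{sec:disc}

Together with \cite{ASS}, Theorem~\ref{thm:main} shows that both problems studied
in \cite{KM13} have relaxation-based constant-factor algorithms. It is consistent
with the negative results of \cite{KM13,KM15}. The inequality that we test
depends on the current fractional point, and it can involve all facilities and
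clients at once.

The theorem has limits. We do not know how to optimize exactly over (LP-slot);
as in \cite{ASS}, we separate only as far as the rounding requires. Our constant
is below the $4000$ of \cite{Li}, but in the uniform case it is far above the
$82.6$ of \cite{AS}. Much of the loss comes from moving the clients to the
anchors, and we expect the true gap of (LP-slot) to be much smaller.

We have not determined the approximation threshold of either problem. For \lbfl,
Theorem~\ref{thm:hard} makes $1+2/e$ a natural candidate, as it is the threshold
of $k$-median \cite{OAI}. The reduction says nothing about \cfl, because
capacities do not prevent a solution from opening more facilities. Whether \cfl\
is strictly harder than \ufl\ is not settled here.

Finally, Lemma~\ref{lem:assemble} uses in an essential way that an open facility
can absorb any number of clients. It would be interesting to know whether a
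constant gap is possible when every facility has both an arbitrary lower bound
and an arbitrary capacity, and neither may be violated.

\appendix
\section{Appendix to Section \ref{sec:prel}}

\begin{lemma}[Folklore]
For all $X,Y\subseteq N$, $\ \mu(X)+\mu(Y)\le\mu(X\cup Y)+\mu(X\cap Y)$.
\end{lemma}
\begin{proof}
Let $\nu(X)$ be the largest value of a matching between $X$ and $C$, where the
pair $(r,j)$ is worth $p_r-a_{rj}$. Then $\mu(X)=\sum_{r\in X}p_r-\nu(X)$, so we
must show that $\nu(X)+\nu(Y)\ge\nu(X\cup Y)+\nu(X\cap Y)$.

Take optimal matchings for $X\cup Y$ and for $X\cap Y$. Their edges, counted with
multiplicity, form alternating paths and cycles. A slot outside $X\cap Y$ can be
covered only by the first matching, so if it is covered it is the end of a path.
A path between two slots has even length, and its two end edges come from
different matchings. Hence each path contains at most one slot outside $X\cap Y$.
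Color the edges of every path and cycle alternately with the colors $X$ and $Y$,
so that the edge at such a slot gets the color of the set containing it. The two
color classes are matchings for $X$ and for $Y$, and their total value is
$\nu(X\cup Y)+\nu(X\cap Y)$.
\end{proof}

\end{document}
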